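\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\theoremstyle{plain}
\newtheorem*{notation*}{Notation}
\newtheorem*{thmA}{Theorem \ref{T:top}}
\newtheorem*{thmB}{Theorem \ref{T:alg}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\F}{\mathcal F}
\newcommand{\KGK}{K\backslash G/K}

\title{Connected $n$-valued groups are double coset groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the coset problem for connected $n$-valued groups, for all $n$, in a topological and in an algebraic form. Every connected Hausdorff $n$-valued group with a unique, order-reversing inverse is the double coset space of a topological group by a finite subgroup. On a manifold this group is a Lie group, which answers Hilbert's fifth problem for such $n$-valued groups. In characteristic zero, every associative rational $n$-valued law with a unit on an irreducible variety is birationally the double coset law of an algebraic group. On curves this gives a complete list. The proofs run a group configuration on points whose translates all remain generic.
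\end{abstract}

\maketitle

\section{Introduction}

This paper is about groups in which a product has several values.

In an \textit{$n$-valued group} the product $x*y$ is an unordered list of $n$ elements, subject to natural versions of the group axioms (Def.~\ref{D:nval}). Such laws arose in the work of Buchstaber and Novikov on characteristic classes \cite{BN}; see \cite{Bu06} for a survey. The basic example is the law on $\mathbb C$ given by
\begin{equation}\label{E:BN}
s^n*t^n=[(s+\varepsilon t)^n:\varepsilon^n=1].
\end{equation}

There is one general way to obtain an $n$-valued group from an ordinary group $G$. If $K$ is a finite subgroup of $G$, then $\KGK$ carries the \textit{double coset law}
\begin{equation}\label{E:dc}
KgK*KhK=[Kg\sigma hK:\sigma\in K].
\end{equation}
When $G=A\rtimes K$ this is the \textit{coset group} $A/K$, as in \eqref{E:BN}. A basic problem of the theory is to decide which $n$-valued groups arise in this way (see \cite{BR,Bu06}). On manifolds it is the analogue of Hilbert's fifth problem. On varieties it is the problem of classifying algebraic $n$-valued groups, and the model result there is due to Buchstaber.

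\begin{fact}[\cite{Bu90}; see also \cite{BGV}]
Consider a two-valued group law on $\mathbb C$ whose values are the roots $z$ of a symmetric polynomial in $x,y,z$ of degree two in each variable. Unless its two values always coincide, it is birationally the quotient of a one-dimensional algebraic group by inversion.
\end{fact}

Buchstaber and Kornev \cite{BK} treat symmetric three-valued laws on the line. On the topological side, Buchstaber, Gaifullin and Veselov \cite{BGV} obtain classification results for commutative two-valued groups in which each element is its own inverse. To our knowledge, neither form of the problem had been solved for general $n$, even in dimension one.

Some hypothesis is needed. Let $X=\{e,s\}$ with $s*s=[e,e,s]$. This is a three-valued group. In a double coset law the proportion of $e$ in $x*x^{-1}$ is the reciprocal of an integer, while here it is $2/3$. We show that connectedness excludes all such examples.

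We use the following terms. An $n$-valued group is \textit{reversible} if its inverse is unique and reverses products, as it does in every double coset group. A \textit{reduced pair} $(G,K)$ consists of a Hausdorff topological group or an algebraic group $G$, with identity component $G^0$, and a finite subgroup $K$ such that $G=G^0K$ and no nontrivial element of $K$ centralizes $G^0$. If $|K|$ divides $n$, we regard \eqref{E:dc} as $n$-valued by repeating each value $n/|K|$ times.

\begin{thmA}
Let $X$ be a connected Hausdorff reversible $n$-valued group. Then there are
\begin{enumerate}[(i)]
\item a reduced pair $(G,K)$ such that $|K|$ divides $n$,
\item a homeomorphism $\KGK\to X$ carrying the double coset law to $*$.
\end{enumerate}
If $X$ is compact or locally compact, so is $G$. If some nonempty open subset of $X$ is a topological manifold, then $G$ is a Lie group.
\end{thmA}

For algebraic laws (Def.~\ref{D:rat}) reversibility is not needed, and the birational statement needs no inverse at all.

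\begin{thmB}
Let $*$ be a rational $n$-valued law on an irreducible quasi-projective variety $X$ over an algebraically closed field $k$ of characteristic zero. Then there are
\begin{enumerate}[(i)]
\item a reduced pair $(G,K)$ such that $G$ is algebraic over $k$ and $|K|$ divides $n$,
\item a birational map $\KGK\dashrightarrow X$ carrying the double coset law to $*$.
\end{enumerate}
If $*$ is a morphism making $X(k)$ an $n$-valued group, then this map is a bijective morphism and is the normalization of $X$.
\end{thmB}

The idea of using a strong notion of generic point comes from Barriga \cite{Ba}, who strengthens a theorem of Hrushovski and Pillay \cite{HP} on semialgebraic groups. She runs the group configuration on two points that are generic in a strong, translation invariant sense, the second chosen over the first. She then obtains a homomorphism on a large set by multiplying by an auxiliary element and cancelling it. In Section~\ref{S:4} we do something similar with the \textit{free points} of Section~\ref{S:3}, and right multiplication by an auxiliary element produces the elements of $G$. No result of \cite{Ba} is used.

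The closest model-theoretic work is that of Ben Yaacov, Toma\v si\'c and Wagner \cite{BTW} and Ben Yaacov \cite{BY}, where polygroups with trivial core in simple theories are represented as double coset spaces. That work relies on forking independence, which a topological $n$-valued group need not have. It also assumes reversibility and does not concern multiplicities. The space $Y$ of Section~\ref{S:4} is a colour scheme in the sense of Comer \cite{Co}, and our use of two base points recalls the work of Muzychuk and Ponomarenko on association schemes \cite{MP}.

\subsection{The structure of the paper}

Section~\ref{S:2} fixes the definitions. Section~\ref{S:3} shows that connected groups have free points. Section~\ref{S:4} builds a group from free points, without any topology, and Section~\ref{S:5} proves Theorem~\ref{T:top}. Section~\ref{S:6} proves Theorem~\ref{T:alg} and lists the laws on curves.

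\begin{notation*}
We write $xy$ for the set underlying the list $x*y$, and $[x*y](z)$ for the multiplicity of $z$ in that list. For sets, $AB$ is the union of the $ab$ with $a\in A$ and $b\in B$.
\end{notation*}

\section{Preliminaries}\label{S:2}

\subsection{$n$-valued groups}

\begin{dfn}\label{D:nval}
An \textit{$n$-valued group} is a set $X$ with a map $*:X\times X\to\Sym^nX$, an element $e$ and a map $x\mapsto x^{-1}$ such that
\begin{enumerate}[(i)]
\item $(x*y)*z=x*(y*z)$ as unordered lists of $n^2$ elements,
\item $e*x=x*e=[x,\dots,x]$,
\item $e\in xx^{-1}$ and $e\in x^{-1}x$.
\end{enumerate}
It is \textit{reversible} if $e\in xy$ implies $y=x^{-1}$, and $(xy)^{-1}=y^{-1}x^{-1}$ for all $x,y$.
\end{dfn}

The next lemma will be used without mention.

\begin{lem}
In a reversible $n$-valued group, $z\in xy\Leftrightarrow x\in zy^{-1}\Leftrightarrow y\in x^{-1}z$.
\end{lem}
\begin{proof}
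By (iii) and uniqueness, $(x^{-1})^{-1}=x$. Hence
\[
z\in xy\Leftrightarrow e\in(xy)z^{-1}=x(yz^{-1})\Leftrightarrow x^{-1}\in yz^{-1}\Leftrightarrow x\in zy^{-1}.
\]
The other equivalence follows by taking inverses.
\end{proof}

\subsection{Topology}

A \textit{Hausdorff} $n$-valued group is one with a Hausdorff topology for which the product and the inverse are continuous, where $\Sym^nX$ has the quotient topology.

\begin{lem}\label{L:open}
Let $X$ be a Hausdorff reversible $n$-valued group and let $U\subseteq X$ be open.
\begin{enumerate}[(i)]
\item The conditions $xy\subseteq U$ and $xy\cap U\neq\emptyset$ define open subsets of $X^2$.
\item For every $u\in X$, the sets $uU$ and $Uu$ are open.
\item For $x\in U$ there is an open $V=V^{-1}$ containing $e$ with $VxV\subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) is continuity of the product. For (ii), $uU=\{z:u^{-1}z\cap U\ne\emptyset\}$, and similarly for $Uu$. For (iii), apply (i) twice at $exe=\{x\}$.
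\end{proof}

\section{Free points for $n$-valued groups}\label{S:3}

\textit{In Sections \ref{S:3}--\ref{S:5}, $X$ is a reversible $n$-valued group.} We view it as a first-order structure with $e$, the inverse, and the relations $[x*y](z)=j$. Its elementary extensions are again reversible $n$-valued groups. For $v\in X$ put
\[
C_v=\{y:y\in vy\}=\{y:v\in yy^{-1}\}.
\]
Each $y$ lies in at most $n$ of these sets, and $e\in C_v$ only for $v=e$.

\begin{dfn}
\begin{enumerate}[(i)]
\item A point $y$ of an elementary extension of $X$ is \textit{free over $X$} if $zz^{-1}\cap X=\{e\}$ for every $z\in Xy$.
\item $X$ \textit{has free points} if for every finite $F\subseteq X$ there is $y\in X$ such that $Fy\cap C_v=\emptyset$ for all $v\in F\setminus\{e\}$.
\end{enumerate}
\end{dfn}

If (ii) holds, compactness gives a free point over $X$. Condition (ii) is a first-order scheme, so it passes to elementary extensions. If $y$ is free over $X$, so is every point of $Xy$.

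\begin{lem}\label{L:cancel}
If $y$ is free over $X$ and $u,u'\in X$ satisfy $uy\cap u'y\ne\emptyset$, then $u=u'$.
\end{lem}
\begin{proof}
We have $y\in vy$ for some $v\in u^{-1}u'\subseteq X$. Then $v=e$, so $u=u'$.
\end{proof}

\subsection{Existence of free points}

\begin{prop}\label{P:thin}
If $X$ is connected and Hausdorff, then $C_v$ is closed and nowhere dense for every $v\neq e$.
\end{prop}
\begin{proof}
The set $C_v$ is closed by Lemma~\ref{L:open}(i). Let $D_v$ be the closure of its interior, and let $T(y)=\{v:y\in D_v\}$.

\begin{claim}\label{C:move}
If $v\in T(y_0)$ and $y_1\in uy_0$, then $uvu^{-1}$ meets $T(y_1)$.
\end{claim}
\begin{proof}
If $y\in C_v$ and $z\in uy$, then $z\in uvy\subseteq uvu^{-1}z$. So $uC_v$ is covered by the finitely many closed sets $C_{v'}$ with $v'\in uvu^{-1}$.

Let $W$ be an open neighborhood of $y_1$. Then $u^{-1}W$ is an open neighborhood of $y_0$, so it meets the interior of $C_v$ in a nonempty open set $U$. The set $W\cap uU$ is open, nonempty and covered by the $C_{v'}$. Hence the interior of some $C_{v'}$ meets $W$. Since there are finitely many $v'$, one of them works for every $W$.
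\end{proof}

\begin{claim}\label{C:fin}
Every point has a neighborhood $W$ such that $\bigcup_{y\in W}T(y)$ is finite.
\end{claim}
\begin{proof}
Choose $S\subseteq X$ of maximal size such that $\bigcap_{v\in S}C_v$ has nonempty interior $U$. Then $|S|\le n$, and by maximality $T(y)\subseteq S$ for $y\in U$. If $y_1\in uU$ and $v\in T(y_1)$, Claim~\ref{C:move} shows that $u^{-1}vu$ meets $S$, that is, $v\in uSu^{-1}$. The open sets $uU$ cover $X$.
\end{proof}

We now show that $D_v$ is open. Let $y_0\in D_v$. Take an open $W\ni y_0$ as in Claim~\ref{C:fin}, and let $F=\bigcup_{y\in W}T(y)$. Choose an open $V=V^{-1}\ni e$ with $VvV\cap F\subseteq\{v\}$. By Claim~\ref{C:move}, $v\in T(y_1)$ for every $y_1$ in the neighborhood $W\cap Vy_0$ of $y_0$.

Thus $D_v$ is clopen. For $v\ne e$ it omits $e$, so it is empty.
\end{proof}

\begin{cor}\label{C:free}
If $X$ is connected and Hausdorff, then $X$ has free points.
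\end{cor}
\begin{proof}
It suffices to show that if $C$ is closed and nowhere dense and $u\in X$, then the closed set $\{y:uy\cap C\neq\emptyset\}$ is nowhere dense. Suppose that it contains a nonempty open set $U$.

Take a point of $U$ at which $r=|uy|$ is maximal, and separate the points of $uy$ by disjoint open sets $W_1,\dots,W_r$. After shrinking $U$, for each $y\in U$ the set $uy$ consists of exactly one point $b_i(y)$ from each $W_i$. The maps $b_i$ are continuous, so the relatively closed sets $b_i^{-1}(C)$ cover $U$. One of them contains a nonempty open set $U'$. Then $b_i(U')=uU'\cap W_i$ is a nonempty open subset of $C$, a contradiction.
\end{proof}

\section{A group configuration proposition for $n$-valued groups}\label{S:4}

\textit{In this section $X$ has free points; no topology is used.} Take $X\preceq X_1\preceq X_2$, a point $\omega\in X_1$ free over $X$, and a point $\omega'\in X_2$ free over $X_1$. Put $Y=X\omega$ and $Y'=X\omega'$.

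For $y,z\in Y$ there is $u\in X$ with $z\in uy$, and it is unique by Lemma~\ref{L:cancel}. Call it the \textit{distance} $d(z,y)$. Then $d(z,y)=e$ exactly when $z=y$, and $d(y,z)=d(z,y)^{-1}$. Associativity gives
\begin{equation}\label{E:split}
d(z,y)\in uv\iff\text{there is }w\in Y\text{ with }d(z,w)=u\text{ and }d(w,y)=v.
\end{equation}
The \textit{sphere} $\{z:d(z,y)=u\}$ is the set $uy$. The same holds in $Y'$. An \textit{isometry} is a bijection preserving $d$.

\begin{prop}\label{P:conf}
Let $y_0,y_1\in Y$ and $y_0',y_1'\in Y'$ with $d(y_1,y_0)=d(y_1',y_0')$. Then there is an isometry $\phi:Y\to Y'$ such that
\begin{enumerate}[(i)]
\item $\phi(y_0)=y_0'$ and $\phi(y_1)=y_1'$,
\item $[u*y](z)=[u*\phi(y)](\phi(z))$ for all $u\in X$ and $y,z\in Y$.
\end{enumerate}
\end{prop}
\begin{proof}
The common distance lies in $y_1y_0^{-1}$, so $y_1'\in y_1(y_0^{-1}y_0')$. Hence there is $t\in X_2$ with $y_0'\in y_0t$ and $y_1'\in y_1t$. The map $\phi$ will be a branch of right multiplication by $t$.

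\begin{claim}
For each $y\in Y$, the set $yt\cap Y'$ has exactly one element $\phi(y)$. The map $\phi$ is an isometry.
\end{claim}
\begin{proof}
Suppose that $y',y''\in yt\cap Y'$. Then $t\in y^{-1}y'$, so $y''\in vy'$ for some $v\in yy^{-1}\subseteq X_1$. Since $y'$ is free over $X_1$, Lemma~\ref{L:cancel} gives $v=d(y'',y')\in X$. Since $y$ is free over $X$, we get $v=e$ and $y''=y'$.

Next let $y'\in yt\cap Y'$ and $z\in uy$ with $u\in X$. Then $y'\in u^{-1}(zt)$, so $zt$ meets $uy'$. Taking $y=y_0$ shows that $\phi$ is defined everywhere. Taking $y$ arbitrary shows that it preserves $d$. Finally, a point of $uy_0'$ lies in $(uy_0)t$, so $\phi$ is onto.
\end{proof}

Clearly (i) holds. For (ii), put $h(y)=[y*t](\phi(y))\in\{1,\dots,n\}$. Let $z\in uy$, and compute the multiplicity of $\phi(z)$ in $(u*y)*t=u*(y*t)$. By the claim, only $z\in uy$ contributes on the left and only $\phi(y)\in yt$ contributes on the right. So
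\begin{equation}\label{E:h}
[u*y](z)\,h(z)=h(y)\,[u*\phi(y)](\phi(z)).
\end{equation}
Summing over $z\in uy$ gives $\sum_z[u*y](z)h(z)=nh(y)$. If $h$ attains its maximum at $y$, it is therefore constant on every sphere around $y$, hence on $Y$. Cancelling $h$ in \eqref{E:h} proves (ii).
\end{proof}

Let $G$ be the group of isometries of $Y$, and let $K$ be the stabilizer of $\omega$. Composing one map from Proposition~\ref{P:conf} with the inverse of another gives the following.

\begin{cor}\label{C:trans}
$G$ is transitive on the pairs at any given distance. For $u\in X$ and $y\in Y$, all points of $uy$ have the same multiplicity in $u*y$. In particular $|uy|$ divides $n$.
\end{cor}

\begin{lem}\label{L:base}
For every finite $Z\subseteq Y$ there is $y^*\in Y$ such that each $z\in Z$ is the only point of $Y$ with its distances to $\omega$ and $y^*$.
\end{lem}
\begin{proof}
Put $a_z=d(z,\omega)$. Since $X$ has free points, there is $c\in X$ such that $bb^{-1}\cap a_za_z^{-1}=\{e\}$ for all $z\in Z$ and $b\in a_zc$. Take $y^*$ with $d(\omega,y^*)=c$. Then $b=d(z,y^*)$ lies in $a_zc$. If $z'$ has the same two distances as $z$, then $d(z',z)\in a_za_z^{-1}\cap bb^{-1}$, so $z'=z$.
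\end{proof}

\begin{prop}\label{P:abs}
$K$ is finite and $|K|$ divides $n$. The map $p(g)=d(\omega,g\omega)$ induces a bijection $\KGK\to X$ carrying the double coset law to $*$.
\end{prop}
\begin{proof}
In Lemma~\ref{L:base}, the stabilizer of $y^*$ in $K$ fixes $Z$ pointwise. Its index is the size of a sphere, so it divides $n$. Any finitely many elements of $K$ are distinguished on some finite $Z$, so $|K|\le n$. Choosing $Z$ to distinguish all of them shows that $|K|$ divides $n$.

By Corollary~\ref{C:trans}, $p$ is onto and its fibers are the double cosets. Let $u=p(g)$, $v=p(h)$ and $y=h\omega$, and regard lists as probability measures. The image of $(u*v)*y$ under $z\mapsto d(z,y)$ is $u*v$. By associativity, $u*v$ is thus the distribution of $d(z,y)$, where $w$ is uniform in $vy$ and $z$ is uniform in $uw$. By transitivity we may fix $w=\omega$. Then $z=\sigma^{-1}g^{-1}\omega$ with $\sigma$ uniform in $K$, and $d(z,y)=p(g\sigma h)$.
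\end{proof}

\section{A homeomorphism between a connected $n$-valued group and a double coset space}\label{S:5}

\begin{thm}\label{T:top}
Let $X$ be a connected Hausdorff reversible $n$-valued group. Then there are
\begin{enumerate}[(i)]
\item a reduced pair $(G,K)$ such that $|K|$ divides $n$,
\item a homeomorphism $\KGK\to X$ carrying the double coset law to $*$.
\end{enumerate}
If $X$ is compact or locally compact, so is $G$. If some nonempty open subset of $X$ is a topological manifold, then $G$ is a Lie group.
\end{thm}
\begin{proof}
By Corollary~\ref{C:free}, Section~\ref{S:4} applies, and we keep its notation. The letters $V,V',W$ denote symmetric open neighborhoods of $e$. For finite $Z\subseteq Y$ let
\[
N(Z,V)=\{g\in G:d(gz,z)\in V\text{ for all }z\in Z\}.
\]
If $V'V'\subseteq V$, then $N(Z,V')N(Z,V')^{-1}\subseteq N(Z,V)$ by \eqref{E:split}. Also $gN(Z,V)g^{-1}=N(gZ,V)$, and these sets have trivial intersection. So they form a base at $1$ for a Hausdorff group topology on $G$. The map $p$ is continuous, because $p(gh)\in p(g)V$ for $h\in N(\{\omega\},V)$.

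\begin{claim}\label{C:micro}
For all $Z$ and $V$ there is $V'$ such that every $y\in Y$ with $d(y,\omega)\in V'$ equals $h\omega$ for some $h\in N(Z,V)$.
\end{claim}
\begin{proof}
Take $y^*$ from Lemma~\ref{L:base}. Put $c=d(y^*,\omega)$, $a_z=d(z,\omega)$ and $b_z=d(z,y^*)$. For $z\in Z$, the finitely many points $z'\in a_z\omega\setminus\{z\}$ satisfy $d(z',y^*)\neq b_z$. Choose $W\subseteq V$ so that, for each $z\in Z$, none of these distances lies in $Wb_zW$. By Lemma~\ref{L:open}, choose $V'$ with $cV'\subseteq Wc$ and $a_zV'\subseteq Wa_z$ for all $z\in Z$.

Let $d(y,\omega)\in V'$. Then $d(y^*,y)\in Wc$, so \eqref{E:split} gives $y^{**}$ with $d(y^*,y^{**})\in W$ and $d(y^{**},y)=c$. Take $h\in G$ with $h\omega=y$ and $hy^*=y^{**}$.

For $z\in Z$ we have $d(hz,\omega)\in a_zV'\subseteq Wa_z$. So there is $z'\in a_z\omega$ with $d(hz,z')\in W$. Then
\[
d(z',y^*)\in d(z',hz)\,d(hz,y^{**})\,d(y^{**},y^*)\subseteq Wb_zW,
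\]
which forces $z'=z$. Thus $h\in N(Z,V)$.
\end{proof}

With $V'$ as in the claim, let $g\in G$ and $u\in p(g)V'$. Then $d(g^{-1}\omega,\omega)=p(g)\in uV'$, so there is $y$ with $d(g^{-1}\omega,y)=u$ and $d(y,\omega)\in V'$. Writing $y=h\omega$ with $h\in N(Z,V)$, we get $p(gh)=u$. So $p(gN(Z,V))$ contains the neighborhood $p(g)V'$ of $p(g)$. Hence $p$ is open, and (ii) follows from Proposition~\ref{P:abs}.

Now $p$ is the quotient map of an action of the finite group $K\times K$. It is therefore closed and proper, which gives the assertions on compactness. Every nonempty clopen subset of $G$ maps onto the connected space $X$. So $G$ has at most $|K|^2$ components, $G^0$ is clopen, and $G=KG^0K=G^0K$. The centralizer of $G^0$ in $K$ is then normal in $G$. It fixes $\omega$, hence all of $Y$, so it is trivial. This proves (i).

Finally, suppose that $\sigma,\tau\in K$ and $\sigma g\tau=g$ for all $g$ in a nonempty open set $U$. Then $\sigma$ centralizes $UU^{-1}$, hence $G^0$, so $\sigma=\tau=1$. Thus $K\times K$ acts freely on a dense open subset of $G$, where $p$ is a local homeomorphism. If a nonempty open subset of $X$ is a manifold, it follows that $G$ is locally Euclidean. A locally Euclidean group is a Lie group, by the theorem of Gleason, Montgomery and Zippin \cite{MZ}.
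\end{proof}

\begin{cor}
A closed connected surface that carries a reversible $n$-valued group structure, for any $n$, is a sphere or a torus.
\end{cor}
\begin{proof}
Here $G$ is a compact Lie group of dimension two, so $G^0$ is a torus. Since the pair is reduced, $K\cap G^0=1$, and $X=G^0/K$ with $K\le\mathrm{GL}_2(\mathbb Z)$ finite. A reflection in $K$ would give $X$ a boundary. So $K$ is a cyclic group of rotations, and $X$ is a torus or a sphere.
\end{proof}

\section{A birational map between an algebraic $n$-valued law and a double coset law}\label{S:6}

\textit{From now on $k$ is algebraically closed of characteristic zero, and $X$ is an irreducible quasi-projective variety over $k$.} Points are taken in a large algebraically closed field $\Omega\supseteq k$. We write $\acl(x)$ for the algebraic closure of $k(x)$. Genericity and independence are over $k$ unless another field is named.

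\begin{dfn}\label{D:rat}
A \textit{rational $n$-valued law} is a rational map $*:X\times X\dashrightarrow\Sym^nX$ such that
\begin{enumerate}[(i)]
\item there is $e\in X(k)$ such that, for generic $x$, the map is defined at $(e,x)$ and $(x,e)$ with value $[x,\dots,x]$,
\item $(x*y)*z=x*(y*z)$ for independent generic $x,y,z$.
\end{enumerate}
\end{dfn}

Lemma~\ref{L:unit}(i) below uses only (i), and it shows that (ii) makes sense.

\subsection{Generic points}

Let $F\supseteq k$ be algebraically closed and let $x$ be generic over $F$. By Chevalley's extension theorem there is an $F$-valued place $\mathfrak p$ of the algebraic closure of $F(x)$, equal to the identity on $F$, with $\mathfrak p(x)=e$. Let $y\in X(F)$ be generic. Since $X^n\to\Sym^nX$ is finite,
\begin{equation}\label{E:place}
\mathfrak p(z)=y\quad\text{for every }z\text{ in }xy\text{ or in }yx.
\end{equation}
As $y$ is generic, $\mathfrak p$ is trivial on $k(z)$, so it restricts to a field embedding of $\acl(z)$.

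\begin{lem}\label{L:unit}
Let $x,y$ be independent generic points and let $z\in xy$.
\begin{enumerate}[(i)]
\item Any two of $x,y,z$ are independent generic points, and the third is algebraic over them.
\item If $y'$ is generic, $x$ is generic over $\acl(y,y')$, and $xy$ meets $xy'$ or $yx$ meets $y'x$, then $y=y'$.
\item If $z'\in xy$ is algebraic over $k(z)$, then $z'=z$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (ii) and (iii) follow from \eqref{E:place} and the sentence after it. For (i), let $W\subseteq X^3$ be the locus of $(x,y,z)$. By \eqref{E:place} it contains $(e,y,y)$. By the unit axiom, this point is isolated in its fiber under the projection that forgets the middle coordinate. So the projection has finite generic fibers, and $y$ is algebraic over $k(x,z)$. Symmetrically, $x$ is algebraic over $k(y,z)$.
\end{proof}

\begin{lem}\label{L:split}
For independent generic $x,y$, every $z\in xy$ is rational over the compositum $\acl(x)\acl(y)$.
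\end{lem}
\begin{proof}
Let $a$ be generic over $k(x,y)$. By Lemma~\ref{L:unit}(i) and conjugation over $k$, there is $y_1$, generic over $k(x,a)$, with $y\in ay_1$. By associativity, $z\in x_1y_1$ for some $x_1\in xa$. The points $z,x,x_1$ are independent, so
\[
\acl(x,y)\cap\acl(x_1,y_1)=\acl(z,x)\cap\acl(z,x_1)=\acl(z).
\]
By Lemma~\ref{L:unit}(iii), $z$ is the only common point of $xy$ and $x_1y_1$. Hence it is rational over $k(x,y,x_1,y_1)\subseteq\acl(x,a)\acl(y,a)$.

We remove $a$ by a standard argument (cf.\ \cite[Lemma 1.5]{dPKM}). Write the coordinates of $z$ as rational functions of roots of nonzero polynomials over $k(x,a)$ and over $k(y,a)$. That such roots exist, with the relevant denominators and leading coefficients nonzero, is a constructible condition on $a$ over $\acl(x,y)$. It holds generically, so it holds at some point of $X(k)$.
\end{proof}

\subsection{Lifting the branches}

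Adjoining the points of $xy$ to $\acl(x)(y)$ gives a finite Galois extension. By Lemma~\ref{L:split} and linear disjointness, it equals $\acl(x)E(y)$ for a unique finite Galois extension $E(y)$ of $k(y)$. This field does not depend on the choice of $x$ generic over $k(y)$.

Let $\pi:Y\dashrightarrow X$ be a model of $E(y)/k(y)$, and let $K$ be its Galois group, acting birationally on $Y$. The \textit{lifts} $\tilde y$ of a generic point $y$ form one $K$-orbit, and each generates $E(y)$. For generic $x$, let $\F_x$ be the set of rational maps $f:Y\dashrightarrow Y$ over $\acl(x)$ such that $\pi(f\tilde y)\in xy$ when $\tilde y$ is generic over $\acl(x)$. These maps are dominant, and $K\F_xK=\F_x$. By Lemma~\ref{L:unit}(ii), the sets $\F_x$ are pairwise disjoint.

\begin{prop}\label{P:lift}
Let $x,y$ be independent generic points.
\begin{enumerate}[(i)]
\item The map $f\mapsto f\tilde y$ is a bijection from $\F_x$ onto the set of lifts of points of $xy$.
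\item If $f\in\F_x$ and $g\in\F_y$, then $fg\in\F_z$ for some $z\in xy$. Every $z\in xy$ occurs in this way.
\item Every $f\in\F_x$ is birational, and $\F_x=KfK$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w$ be generic over $k(x,y)$.

(i) Let $z\in xy$. Each point of $wz$ lies in $uy$ for some $u\in wx$, so it is rational over $\acl(w,x)E(y)$. The same is true of $z$. By the definition of $E(z)$,
\[
E(z)\subseteq\acl(w,x)E(y)\cap\acl(x,y)=\acl(x)E(y),
\]
where the equality holds by linear disjointness over $\acl(x)$. So each lift of $z$ is $f\tilde y$ for a unique $f$ defined over $\acl(x)$.

(ii) By associativity, $\pi(fg\tilde w)\in zw$ for some $z\in xy$. By (i), $fg\tilde w=h\tilde w$ with $h\in\F_z$, so $fg=h$. Conversely, let $z\in xy$. A point of $zw$ lies in $x(yw)$, so by (i) it equals $\pi(fg\tilde w)$ for some $f\in\F_x$ and $g\in\F_y$. If $fg\in\F_{z'}$, then $zw$ meets $z'w$, and $z=z'$.

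(iii) The degrees of the maps in $\F_x$ form a finite set that does not depend on $x$. By (ii) this set is closed under products, so it is $\{1\}$.

Let $f,f'\in\F_x$ and $g\in\F_y$. Take a place $\mathfrak p$ over $F=\acl(x,y)$ with $\mathfrak p(w)=e$. If $u\in X(F)$ is generic and $h\in\F_u$, then by \eqref{E:place} the point $o(h)=\mathfrak p(h\tilde w)$ is a lift of $u$. For $\sigma\in K$ we have $o(\sigma f')=\sigma o(f')$. So, after multiplying $f'$ on the left by an element of $K$, we may assume that $o(f)=o(f')$. This point is generic over $\acl(y)$, so $g$ is regular there and
\[
o(gf)=g\,o(f)=g\,o(f')=o(gf').
\]
Hence $gf$ and $gf'$ lie in $\F_z$ for the same $z\in yx$.

Put $\tilde w'=f'^{-1}f\tilde w$ and $w'=\pi(\tilde w')$. Then $\pi(gf\tilde w)=\pi(gf'\tilde w')$ lies in both $zw$ and $zw'$. The point $z$ is generic over $\acl(x,w)$, which contains $k(w')$. So $w=w'$ by Lemma~\ref{L:unit}(ii), and therefore $f'^{-1}f\in K$.
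\end{proof}

\subsection{The algebraic group}

\begin{fact}[Weil \cite{We}]\label{F:Weil}
Let $V$ be an irreducible variety over $k$ with a generically associative rational map $(f,g)\mapsto fg$. Suppose that $k(f,g)=k(f,fg)=k(g,fg)$ for independent generic $f,g$. Then $V$ is birational over $k$ to a connected algebraic group, compatibly with multiplication.
\end{fact}

\begin{thm}\label{T:alg}
Let $*$ be a rational $n$-valued law on $X$. Then there are
\begin{enumerate}[(i)]
\item a reduced pair $(G,K)$ such that $G$ is algebraic over $k$ and $|K|$ divides $n$,
\item a birational map $\KGK\dashrightarrow X$ carrying the double coset law to $*$.
\end{enumerate}
If $*$ is a morphism making $X(k)$ an $n$-valued group, then this map is a bijective morphism and is the normalization of $X$.
\end{thm}
\begin{proof}
Let $\F$ be the union of the $\F_x$. A map $f\in\F_x$ determines $x$, so its field of definition satisfies $k(x)\subseteq k(f)\subseteq\acl(x)$. The group $\mathrm{Aut}(\Omega/k)$ has finitely many orbits on $\F$. For independent $f,g\in\F$, the orbit of $fg$ depends only on the orbits of $f$ and $g$. So the orbits form a finite semigroup, which has an idempotent.

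The idempotent orbit is the set of generic points of a variety with function field $k(f)$, and composition satisfies the hypothesis of Fact~\ref{F:Weil}. Let $G^0$ be the resulting group. Send $c\in G^0(\Omega)$ to the birational map $(cg)\circ g^{-1}$, with $g$ generic over $k(c)$. This is a well-defined homomorphism extending the given identification of generic points. It is injective because distinct generic points are distinct maps. We regard $G^0$ as a group of birational maps of $Y$.

\begin{claim}\label{C:norm}
$K$ normalizes $G^0$ and acts faithfully on it by algebraic automorphisms.
\end{claim}
\begin{proof}
Let $\sigma\in K$, let $f,g\in G^0$ be independent generics, and put $h=f\sigma g\in\F$. By Lemma~\ref{L:unit}(i), $g$ is independent from $h$. Take a conjugate $(f',g')$ of $(f,g)$ over $\acl(h)$, independent from $(f,g)$ over that field. Then $gg'^{-1}$ is generic in $G^0$, and
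\[
\sigma(gg'^{-1})\sigma^{-1}=f^{-1}f'\in G^0.
\]
The generic points are all conjugate over $k$ and generate $G^0$, so $\sigma$ normalizes $G^0$. Conjugation by $\sigma$ preserves fields of definition. It is thus a birational homomorphism, hence an algebraic automorphism.

Now let $f\in\F_x\cap G^0$. By Proposition~\ref{P:lift}, the points of $xy$ are the $\pi(f\tau\tilde y)$ with $\tau\in K$. If $\sigma$ centralizes $G^0$, so does $\tau\sigma\tau^{-1}$, and then $\pi(f\tau\sigma\tilde y)=\pi(f\tau\tilde y)$. So the Galois automorphism $\tilde y\mapsto\sigma\tilde y$ of $\acl(x)E(y)$ fixes every point of $xy$. By the definition of $E(y)$, $\sigma=1$.
\end{proof}

Thus $G=G^0K$ is an algebraic group, namely a quotient of $G^0\rtimes K$ by a finite subgroup, and $(G,K)$ is reduced. Each $\F_x$ meets $G^0$ and is a single double coset. So $\F$ is the set of generic points of the components of $G$. Setting $\theta(f)=x$ for $f\in\F_x$ defines a rational map $\theta:G\dashrightarrow X$ whose generic fibers are the double cosets. It induces a birational map $\KGK\dashrightarrow X$.

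Let $f\in\F_x$ and $g\in\F_y$ be independent generics of $G^0$. By Proposition~\ref{P:lift}, $xy=\{\theta(f\sigma g):\sigma\in K\}$. These $|K|$ points are distinct. Indeed, an equation $f\sigma'g=\tau f\sigma g\tau'$ with $\tau,\tau'\in K$ would hold identically on $G^0\times G^0$. Then $\tau$ and $\tau'$ would centralize $G^0$, so $\tau=\tau'=1$ and $\sigma=\sigma'$. The points of $xy$ are conjugate over $\acl(x)(y)$, as we saw in Claim~\ref{C:norm}, so they have equal multiplicities. Hence $|K|$ divides $n$ and
\begin{equation}\label{E:law}
\theta(f)*\theta(g)=\tfrac{n}{|K|}\,[\theta(f\sigma g):\sigma\in K].
\end{equation}
This proves (i) and (ii). Assume now that $*$ is a morphism making $X(k)$ an $n$-valued group.

\begin{claim}
$\theta$ is a proper morphism.
\end{claim}
\begin{proof}
Let $g_0\in G(k)$. Choose $h\in G(k)$ so that $\theta$ is regular at $h$ and at $g_0h^{-1}$, and $\theta(g)\in\theta(gh^{-1})\theta(h)$ for generic $g$. Near $g_0$, the map $\theta$ is then a rational section of a finite morphism. As $G$ is smooth, $\theta$ is regular at $g_0$. So $\theta$ is a morphism and \eqref{E:law} holds everywhere.

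For properness, let $g\in G(k((t)))$ and suppose that $\theta(g)$ has a limit $x\in X(k)$. Let $U\subseteq X$ be a dense open set over which $\theta$ is finite. For generic $y$ we have $y\in x^{-1}z$ for some $z\in xy$. This $z$ is generic, so it lies in $U$. Hence there is $h\in G(k)$ such that $x\theta(h)$ meets $U$. By \eqref{E:law}, some $\theta(g\sigma h)$ has its limit in $U$. Then $g\sigma h$ has a limit in $G$, and so does $g$.
\end{proof}

In particular $\theta$ is onto. If $\theta(f)=\theta(f')$, then for generic $g\in G^0$ equation \eqref{E:law} gives $fg=\tau f'\sigma g\tau'$ with $\tau,\sigma,\tau'\in K$. This holds identically in $g$, so $f\in Kf'K$. Therefore $\KGK\to X$ is a proper, bijective, birational morphism from a normal variety. It is the normalization of $X$.
\end{proof}

\begin{cor}
Every rational $n$-valued law on an irreducible curve is birationally the coset law of $A/K$, with each value repeated $n/m$ times. Here $K$ is a cyclic group of automorphisms of $A$, its order $m$ divides $n$, and one of the following holds:
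\begin{enumerate}[(i)]
\item $A=\mathbb G_a$ and $m$ is arbitrary,
\item $A=\mathbb G_m$ or $A$ is an elliptic curve, and $m\le2$,
\item $A$ is the elliptic curve with $j=1728$ and $m=4$,
\item $A$ is the elliptic curve with $j=0$ and $m\in\{3,6\}$.
\end{enumerate}
In particular the law is commutative. If its $n$ values are generically distinct and $n\notin\{1,2,3,4,6\}$, it is birationally the law \eqref{E:BN}.
\end{cor}
\begin{proof}
The group $A=G^0$ has dimension one, so it is commutative. Since the pair is reduced, $K\cap A=1$ and $\KGK=A/K$. The list records the finite groups of automorphisms of the connected one-dimensional algebraic groups.
\end{proof}

\end{document}
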